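\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Lagrangian submanifolds with constant sectional curvature]{Lagrangian submanifolds of the complex hyperquadric with constant sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Lagrangian submanifolds of constant sectional curvature $c$ in the complex hyperquadric $Q^n$, $n\geq 3$, without any assumption on the mean curvature. Apart from the two known minimal examples, which have $c=2$ and $c=1/8$, there is exactly one example for each $c>2$. It is rotational and cannot be made complete. In particular, every complete Lagrangian submanifold of constant sectional curvature is minimal, and flat or hyperbolic Lagrangian submanifolds do not exist, even locally. These statements fail for $n=2$.
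\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question which real space forms admit an isometric Lagrangian immersion into the complex hyperquadric
$$Q^n=\{[z]\in\C P^{n+1}(4)\ |\ z_0^2+\cdots+z_{n+1}^2=0\}.$$
An immersion of an $n$-manifold into $Q^n$ is Lagrangian if the complex structure $J$ exchanges its tangent and normal spaces. Such immersions are closely tied to hypersurface geometry. If $\mathbf a:M^n\to S^{n+1}(1)$ is a hypersurface with unit normal $\mathbf b$, then its Gauss map $[\mathbf a+\ii\mathbf b]$ is Lagrangian, and locally every Lagrangian immersion arises in this way, see \cite{Palmer,MaOhnita,VW1}. The metric induced by the Gauss map is the average of the first and third fundamental forms of $\mathbf a$.

For minimal immersions the question has been answered in several ambient spaces. Ejiri \cite{Ejiri} treated complex space forms, and Castro and Urbano \cite{CU} treated $Q^2\cong S^2\times S^2$. Li, Ma, Van der Veken, Vrancken and Wang \cite{LMVVW} introduced the angle functions of a Lagrangian submanifold of $Q^n$ and used them to settle the minimal case in all dimensions. For $n\geq3$, their Theorem 1.2 states that a minimal Lagrangian immersion with constant sectional curvature is the Gauss map of a part of a round hypersphere or of a tube around the Veronese surface in $S^4(1)$. Van der Veken and Wijffels \cite{VW2} obtained the counterpart for the complex hyperbolic quadric, again assuming minimality. There are related results for the nearly K\"ahler $S^3\times S^3$ \cite{DVW} and $\C P^3$ \cite{LV}, where Lagrangian submanifolds are automatically minimal.

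Without minimality, the problem is in general much less rigid. For instance, $\C P^n(4)$ contains large families of non-minimal Lagrangian submanifolds of constant curvature $1$, see \cite{CDVV}. We show that in $Q^n$ a full local classification is nevertheless possible.

\begin{theorem}\label{main}
Let $f:M^n\to Q^n$, $n\geq3$, be a smooth Lagrangian immersion of a connected manifold, such that the induced metric has constant sectional curvature $c$. Then one of the following holds:
\begin{itemize}
\item[(i)] $c=2$ and $f$ is totally geodesic; locally it is the Gauss map of a round hypersphere of $S^{n+1}(1)$;
\item[(ii)] $n=3$, $c=1/8$ and locally $f$ is the Gauss map of a tube around the Veronese surface in $S^4(1)$;
\item[(iii)] $c>2$ and $f$ is locally congruent to the immersion $f_c:(0,\pi/\sqrt c)\times S^{n-1}(1)\to Q^n$,
\begin{equation}\label{fc}
f_c(s,u)=\big[\big(ru,\ \sqrt{1-r^2}\cos\varphi-\ii\sin\varphi,\ \sqrt{1-r^2}\sin\varphi+\ii\cos\varphi\big)\big],
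\end{equation}
where $r(s)=\sqrt{2/c}\,\sin(\sqrt c\,s)$ and $\varphi(s)=\int_0^s\sqrt{(c-2)/(1-r^2)}\,ds$.
\end{itemize}
Conversely, all these immersions are Lagrangian and have the stated curvature.
\end{theorem}

Thus the possible values of $c$ form the set $[2,\infty)$ for $n\geq4$ and the set $\{1/8\}\cup[2,\infty)$ for $n=3$. The theorem also shows that minimality follows from each of several weaker or unrelated conditions.

\begin{corollary}\label{cor}
Let $f$ be as in Theorem \ref{main}, with mean curvature vector $\vec H$. Then $f$ is minimal, and hence as in \emph{(i)} or \emph{(ii)}, under any one of the following assumptions: $c\leq2$; $M^n$ is complete; $\|\vec H\|$ is constant; $f$ is Hamiltonian minimal, i.e., $\operatorname{div}J\vec H=0$.
\end{corollary}

The restriction $n\geq3$ is necessary. Every real number is the curvature of some Lagrangian surface in $Q^2$ (see Section \ref{sec:ex}), and the product of any two closed curves in $S^2\times S^2$ is a compact flat Lagrangian surface.

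Our starting point is an algebraic identity from \cite{LMVVW}, which does not need minimality. In the later steps of \cite{LMVVW}, minimality provides a linear relation among the derivatives of the angle functions, and we have to do without it. We study instead the triangle formed by three angle functions on the unit circle. If the shape of this triangle moves along a curve, we reach a contradiction with the reality of the second fundamental form. If it fills an open set, the integrability conditions hold for all complex triangles, and we test them on degenerate ones.

The paper is organized as follows. Section 2 contains the structure equations and Section 3 the rotational examples. In Section 4 we derive the general consequences of constant curvature and find the three families of Theorem \ref{main}. Section 5, which is the main part of the proof, excludes all other possibilities. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 6.

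\section{Lagrangian submanifolds of the complex hyperquadric}

We recall the angle functions of \cite{LMVVW} in the language of moving frames. Let $f:M^n\to Q^n$ be Lagrangian. Locally $f$ has a horizontal lift $F$ to the unit sphere of $\C^{n+2}$, unique up to a constant factor of modulus one \cite{Reckziegel}. In terms of the complex bilinear dot product,
$$F\cdot F=0,\qquad F\cdot\bar F=1,\qquad dF\cdot\bar F=0.$$
Let $E_p\subset\R^{n+2}$ be the orthogonal complement of $\operatorname{Re}F(p)$ and $\operatorname{Im}F(p)$. Then $dF(T_pM)$ is a Lagrangian subspace of $E_p\otimes\C$. Hence there are orthonormal bases $\{e_j\}$ of $T_pM$ and $\{v_j\}$ of $E_p$ such that
\begin{equation}\label{dF}
dF=\sum_j e^{\ii\theta_j}\omega^j v_j,
\end{equation}
where $\{\omega^j\}$ is dual to $\{e_j\}$. The numbers $\theta_j$ are defined modulo $\pi$. Up to adding $\pi/2$, they are the angle functions of \cite[Example 3.3]{LMVVW}. We call two angles \emph{equal} if they agree modulo $\pi$, and we write
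$$w_j=e^{2\ii\theta_j},\qquad\theta_{jk}=\theta_j-\theta_k,\qquad\sigma_{jk}=\sin^2\theta_{jk}=\tfrac14|w_j-w_k|^2 .$$
Let $M_0$ be the open dense set on which the number of different angles is locally constant. On $M_0$ the frames and the angles can locally be chosen smoothly.

From \eqref{dF} we get
\begin{equation}\label{dv}
dv_j=\sum_k\psi_{jk}v_k-(e^{-\ii\theta_j}F+e^{\ii\theta_j}\bar F)\,\omega^j
\end{equation}
with real one-forms $\psi_{jk}=-\psi_{kj}$. Put $\omega_{jk}=g(\nabla e_j,e_k)$ and $h_{jk}=\sum_lh_{jkl}\omega^l$, where $h_{jkl}=g(h(e_j,e_k),Je_l)$ are the totally symmetric components of the second fundamental form. Modulo $F$ and $\bar F$, the differential of $dF(e_j)$ equals $\sum_k(\omega_{jk}+\ii h_{jk})\,dF(e_k)$. Therefore
\begin{equation}\label{conn}
h_{jj}=d\theta_j,\qquad \omega_{jk}=\cos\theta_{jk}\,\psi_{jk},\qquad h_{jk}=\sin\theta_{jk}\,\psi_{jk}\qquad(j\neq k),
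\end{equation}
which is a form of \cite[Proposition 3.5]{LMVVW}. Differentiating \eqref{dv} gives
\begin{equation}\label{dpsi}
d\psi_{jk}-\sum_l\psi_{jl}\wedge\psi_{lk}=-2\cos\theta_{jk}\,\omega^j\wedge\omega^k .
\end{equation}
Suppose that $M^n$ has constant sectional curvature $c$, and put
$$\kappa=c-2,\qquad\kappa_{jk}=\kappa+2\sigma_{jk}.$$
Multiplying \eqref{dpsi} by $e^{\ii\theta_{jk}}$ and taking real parts, we obtain the equation of Gauss:
\begin{equation}\label{gauss}
\sum_lh_{jl}\wedge h_{lk}=\kappa_{jk}\,\omega^j\wedge\omega^k .
\end{equation}

\section{Rotational Lagrangian submanifolds}\label{sec:ex}

Minimal Gauss maps of rotational hypersurfaces were studied in \cite{LMW} and \cite[Section 6]{LMVVW}. Here we prescribe the metric instead of the mean curvature. Let $r(s)\in(0,1)$ and $\varphi(s)$ be functions, put $\nu=\sqrt{1-r^2}$, and for $u\in S^{n-1}(1)$ define
$$\mathbf a=(ru,\nu\cos\varphi,\nu\sin\varphi),\qquad\mathbf b=(0,-\sin\varphi,\cos\varphi).$$
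If $\beta'=\nu\varphi'$, then $F=e^{\ii\beta}(\mathbf a+\ii\mathbf b)/\sqrt2$ is horizontal, and it induces the metric
\begin{equation}\label{rotmetric}
\tfrac12\big(r'^2/\nu^2+r^2\varphi'^2\big)\,ds^2+\tfrac12r^2g_{S^{n-1}} .
\end{equation}
So $[\mathbf a+\ii\mathbf b]$ is a Lagrangian immersion wherever \eqref{rotmetric} is non-degenerate.

\begin{example}\label{ex}
Let $c>2$ and take $r$ and $\varphi$ as in Theorem \ref{main}(iii). Then $r'^2=2-cr^2$ and $\varphi'^2=\kappa/\nu^2$, so \eqref{rotmetric} becomes
\begin{equation}\label{polar}
ds^2+\frac{\sin^2(\sqrt c\,s)}{c}\,g_{S^{n-1}} .
\end{equation}
Hence $f_c$ is Lagrangian with constant sectional curvature $c$. We may take $\beta=\sqrt\kappa\,s$. The first $n$ components of $F$ are $e^{\ii\beta}ru/\sqrt2$. Differentiating them, we find with $e_1=\partial/\partial s$ that
\begin{equation}\label{angles}
\theta_2=\cdots=\theta_n=\sqrt\kappa\,s,\qquad\sqrt\kappa\cot\theta_{12}=\sqrt c\,\cot(\sqrt c\,s).
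\end{equation}
\end{example}

\begin{remark}
Let $n=2$ and $c\in\R$. Solve $r''=-cr$ with $r(0)=1/2$ and $r'(0)=0$, and define $\varphi$ near $s=0$ by $r'^2/\nu^2+r^2\varphi'^2=2$. By \eqref{rotmetric}, this gives a Lagrangian surface in $Q^2$ with curvature $c$.
\end{remark}

\section{Lagrangian submanifolds of $Q^n$ with constant sectional curvature}

From now on $n\geq3$ and $M^n$ has constant sectional curvature $c$. In this section and the next we work on a connected open subset of $M_0$ carrying smooth frames. We write
$$a_{jl}=h_{jjl}=e_l(\theta_j).$$

\subsection{General results}

The following lemma is equivalent to \cite[Lemma 5.1]{LMVVW}. There it is proved by differentiating the Codazzi equation, as in \cite{DVW}. We include a proof from the Gauss equation.

\begin{lemma}\label{lem:jacobi}
For mutually different indices $j,k,l,m$,
\begin{gather}
h_{jkl}(\sigma_{jk}-\sigma_{jl})=0,\qquad h_{jkl}(\sigma_{km}-\sigma_{lm})=0,\label{J1}\\
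a_{jl}(\sigma_{jk}-\sigma_{kl})=a_{kl}(\sigma_{jk}-\sigma_{jl}).\label{J2}
\end{gather}
\end{lemma}

\begin{proof}
The matrix of one-forms $\mathsf h=(h_{jk})$ commutes with $\mathsf h\wedge\mathsf h$. By \eqref{gauss}, this means that
$$\sum_p\kappa_{pk}\,h_{jp}\wedge\omega^p\wedge\omega^k=\sum_p\kappa_{jp}\,\omega^j\wedge\omega^p\wedge h_{pk}$$
for all $j$ and $k$. Evaluate the $(j,j)$-entry on $(e_j,e_k,e_l)$, the $(j,m)$-entry on $(e_k,e_l,e_m)$ and the $(j,k)$-entry on $(e_j,e_l,e_k)$.
\end{proof}

For minimal immersions, the next statement is \cite[Proposition 5.3]{LMVVW}.

\begin{proposition}\label{prop:cartan}
Suppose that $h_{jkl}$ is nowhere zero for some mutually different $j,k,l$. Then $n=3$, the points $w_1,w_2,w_3$ form an equilateral triangle, the angles are constant, $f$ is minimal and $c=1/8$.
\end{proposition}

\begin{proof}
Say $\mu=h_{123}\neq0$. By \eqref{conn} the points $w_1,w_2,w_3$ are distinct, and by \eqref{J1} they form an equilateral triangle. If $n\geq4$, then \eqref{J1} says that $w_4$ is equidistant from these three points, which is impossible on the unit circle. So $n=3$, and $a_{jl}=\phi_l$ does not depend on $j$. Evaluating the $(j,k)$-entry of \eqref{gauss} on $(e_j,e_k)$ and on $(e_j,e_l)$ gives
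$$\phi_l^2-\mu^2=c-\tfrac12,\qquad\phi_k\phi_l=\mu\phi_j\qquad(\{j,k,l\}=\{1,2,3\}).$$
If some $\phi_l$ is non-zero at a point, then near this point $\phi_1^2=\phi_2^2=\phi_3^2=\mu^2$, so $c=1/2$, and
$$h_{jk}=\phi_k\omega^j+\phi_j\omega^k+\mu\omega^l=(\phi_k/\phi_j)\,d\theta_1=\pm d\theta_1 .$$
By \eqref{conn}, all $\omega_{jk}$ are then constant multiples of $d\theta_1$. So the metric is flat, which contradicts $c=1/2$. Hence the angles are constant and $f$ is minimal. By \cite[Theorem 4.4]{LMVVW}, a minimal Lagrangian immersion into $Q^3$ with three different constant angles is locally the Gauss map of a tube around the Veronese surface and has curvature $1/8$.
\end{proof}

In the rest of this section and in Section \ref{sec:three} we assume that
\begin{equation}\label{holo}
h_{jkl}=0\quad\text{for all mutually different }j,k,l .
\end{equation}
Then $h_{jk}=a_{jk}\omega^j+a_{kj}\omega^k$ for $j\neq k$, and for mutually different $j,k,l$ equation \eqref{gauss} reads
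\begin{gather}
a_{jl}a_{lk}=a_{jk}(a_{jl}-a_{kl}),\label{G1}\\
\sum_ma_{jm}a_{km}-a_{jk}^2-a_{kj}^2=\kappa_{jk}.\label{G2}
\end{gather}
Let $S$ be the set of indices $l$ such that $a_{jl}$ is not identically zero for some $j\neq l$.

\begin{lemma}\label{lem:eqs}
If $\theta_l$ equals another angle, then $a_{ml}=0$ for all $m$; in particular $l\notin S$. Moreover, if the angles that occur on the left and in the first term on the right are mutually different, then
\begin{align}
e_l\Big(\frac{a_{jk}}{\sigma_{jk}}\Big)&=-\cot\theta_{kl}\,a_{kl}\,\frac{a_{jk}}{\sigma_{jk}},\label{C1}\\
e_k(a_{jk})-e_j(a_{kj})&=\cot\theta_{jk}\,(a_{jk}^2+a_{kj}^2-\kappa)+\sum_{m\in S\setminus\{j,k\}}(\cot\theta_{jk}+\cot\theta_{km}+\cot\theta_{mj})\,a_{jm}a_{km}.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
If $w_j=w_l$ and $j\neq l$, then $h_{jl}=0$ by \eqref{conn}, so $a_{jl}=0$ and $a_{ll}=a_{jl}=0$. If $w_m\neq w_l$, then \eqref{J2} with $k=m$ gives $a_{ml}\sigma_{jm}=0$. This proves the first claim.

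Write $s_{jk}=\sin\theta_{jk}$. For $w_j\neq w_k$ we have $\psi_{jk}=(a_{jk}\omega^j+a_{kj}\omega^k)/s_{jk}$, which is a multiple of $\omega^k$ if $k\notin S$. Furthermore,
\begin{equation}\label{domega}
d\omega^j(e_j,e_k)=\cot\theta_{jk}\,a_{jk},\qquad d\omega^l(e_j,e_k)=0\quad\text{if }w_l\notin\{w_j,w_k\}.
\end{equation}
Evaluating \eqref{dpsi} on $(e_j,e_l)$, we therefore get
$$e_l\Big(\frac{a_{jk}}{s_{jk}}\Big)=\cot\theta_{jl}\,\frac{a_{jk}a_{jl}}{s_{jk}}-\frac{a_{jl}a_{lk}}{s_{jl}s_{lk}}.$$
Using \eqref{G1} and $s_{jk}/(s_{jl}s_{lk})=\cot\theta_{jl}+\cot\theta_{lk}$, we rewrite this as
$$e_l\Big(\frac{a_{jk}}{\sigma_{jk}}\Big)=\frac{a_{jk}}{\sigma_{jk}}\Big(-\cot\theta_{kl}\,a_{kl}-\frac{a_{jl}(\sigma_{jk}-\sigma_{kl})-a_{kl}(\sigma_{jk}-\sigma_{jl})}{s_{jk}s_{jl}s_{lk}}\Big).$$
So \eqref{C1} follows from \eqref{J2}. Evaluating \eqref{dpsi} on $(e_j,e_k)$ gives
\begin{align*}
e_k(a_{jk})-e_j(a_{kj})={}&\cot\theta_{jk}\,(2a_{jk}^2+2a_{kj}^2-a_{jk}a_{kk}-a_{kj}a_{jj}+2\sigma_{jk})\\
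&+\sum_{m\in S\setminus\{j,k\}}(\cot\theta_{km}+\cot\theta_{mj})\,a_{jm}a_{km}.
\end{align*}
Eliminating $a_{jk}a_{kk}+a_{kj}a_{jj}$ by \eqref{G2} yields \eqref{C2}.
\end{proof}

By \eqref{domega}, $[e_j,e_k]\in\operatorname{span}\{e_j,e_k\}$ for $j,k\in S$. So for every subset of $S$ the corresponding vector fields $e_j$ span an integrable distribution, and its integral manifolds carry local coordinates $u_j$ with
\begin{equation}\label{lame}
\partial_j:=\frac{\partial}{\partial u_j}=H_je_j,\qquad e_l\log|H_j|=-\cot\theta_{jl}\,a_{jl}\quad(l\neq j).
\end{equation}

\subsection{Classification for at most two different angle functions}

In this situation \eqref{holo} holds automatically, by \eqref{conn}.

\begin{proposition}\label{prop:two}
If all angles are equal, then $f$ is totally geodesic and $c=2$. If there are exactly two different angles, then $c>2$ and $f$ is locally congruent to $f_c$. In the latter case the frame can be chosen such that $\theta_2=\cdots=\theta_n$ and
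\begin{equation}\label{Hdiv}
n\vec H=\frac{(n+1)\kappa+2\sigma_{12}}{\sqrt\kappa}\,Je_1,\qquad\operatorname{div}e_1=(n-1)\sqrt\kappa\,\cot\theta_{12}.
\end{equation}
\end{proposition}

\begin{proof}
If every angle is repeated, then $h=0$ by Lemma \ref{lem:eqs}. So all $\kappa_{jk}$ with $j\neq k$ vanish by \eqref{G2}, which means that $\kappa=0$ and that all angles are equal. It remains to consider the case $w_1\neq w_2=\cdots=w_n$. By Lemma \ref{lem:eqs}, $a_{jl}=0$ for $l\geq2$, and \eqref{G2} gives
$$a_{21}^2=\kappa,\qquad a_{21}(a_{11}-a_{21})=\kappa+2\sigma_{12}.$$
The right hand side of the second equation is positive. Hence $\kappa>0$, and we may assume that $a_{21}=\sqrt\kappa$. For $j\geq2$ we obtain
$$d\theta_j=\sqrt\kappa\,\omega^1,\qquad d\theta_{12}=\frac{\kappa+2\sigma_{12}}{\sqrt\kappa}\,\omega^1,\qquad h_{1j}=\sqrt\kappa\,\omega^j,\qquad\omega_{1j}=\sqrt\kappa\cot\theta_{12}\,\omega^j .$$
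This proves \eqref{Hdiv}. Define $s\in(0,\pi/\sqrt c)$ by $\sqrt\kappa\cot\theta_{12}=\sqrt c\cot(\sqrt c\,s)$. Then $ds=\omega^1$ and $\omega_{1j}=\sqrt c\cot(\sqrt c\,s)\,\omega^j$, so the metric is locally \eqref{polar}. After multiplying $F$ by a constant, the angles are given by \eqref{angles}.

The same argument applies to $f_c$. So in corresponding frames, $f$ and $f_c$ have the same $\theta_j$, $\omega^j$, $\omega_{jk}$ and $h_{jk}$, and hence the same $\psi_{jk}$. Their frames $(F,v_1,\ldots,v_n)$ solve the same linear system \eqref{dF}, \eqref{dv}, and therefore differ by an element of $\mathrm O(n+2)$.
\end{proof}

\section{Lagrangian submanifolds of $Q^n$ with at least three different angle functions}\label{sec:three}

This section is devoted to the following result.

\begin{proposition}\label{prop:three}
There is no non-empty open subset of $M_0$ on which \eqref{holo} holds and at least three angles are different.
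\end{proposition}

Suppose that there is such a set. After shrinking it, we may assume that each of the functions $a_{jl}$ and $\sigma_{jk}-\sigma_{jl}$ is either identically zero or nowhere zero. By Lemma \ref{lem:eqs}, we can choose a set of indices $I\supseteq S$ with $|I|=\max\{3,|S|\}$ whose angles are mutually different.

\subsection{Triangles of angle functions}

\begin{lemma}\label{lem:scalene}
For mutually different $j,k,l\in I$ we have $\sigma_{jl}\neq\sigma_{kl}$. Moreover, one of the following holds:
\begin{itemize}
\item[(A)] after renumbering, $I=\{1,2,3\}$ and $a_{13}=a_{23}=0$;
\item[(B)] $I=S$ and $a_{jl}\neq0$ for all different $j,l\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $1,2,3\in I$ and $\sigma_{13}=\sigma_{23}$, that is, $w_1w_2=w_3^2$. If the triangle $w_1w_2w_3$ is equilateral, then
\begin{equation}\label{equi}
a_{1m}=a_{2m}=a_{3m}=:\phi_m\quad\text{for all }m .
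\end{equation}
If it is not, then \eqref{J2} and the derivative of $w_1w_2=w_3^2$ give
\begin{equation}\label{iso}
a_{31}=a_{32}=0,\qquad a_{13}=a_{23}=a_{33}.
\end{equation}

\emph{Case 1: $|I|=3$.} Assume \eqref{equi}. Then \eqref{G1} and \eqref{G2} give $\phi_k\phi_l=0$ and $\phi_l^2=\kappa+3/2$ for different $k,l\in I$. So all $\phi_m$ vanish and $\kappa=-3/2$, which contradicts \eqref{C2}.

Assume \eqref{iso}. Then \eqref{G2} gives $\kappa_{13}=0$. So $\kappa<0$ and the differences of $\theta_1,\theta_2,\theta_3$ are constant. Hence $a_{12}=a_{21}=0$, and $a_{13}^2=\kappa_{12}$ is constant. Now \eqref{C2} gives $(a_{13}^2-\kappa)\cot\theta_{13}=0$. Thus $w_1=-w_3$ and $w_2=w_1$, a contradiction.

\emph{Case 2: $|I|\geq4$.} Then $I=S$, and we may assume that $4\in I$. Let $l\in S$ and let $m\neq l$ be any index with $a_{ml}\neq0$. By \eqref{J2}, every $j\in S\setminus\{l\}$ with $a_{jl}=0$ satisfies $w_j^2=w_lw_m$. In particular,
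\begin{equation}\label{atmost}
\text{for }l\in S\text{, at most two indices }j\in S\setminus\{l\}\text{ satisfy }a_{jl}=0 .
\end{equation}
Assume \eqref{equi}. Since $\sigma_{14},\sigma_{24},\sigma_{34}$ are not all equal, \eqref{J2} gives $\phi_4=0$. This contradicts \eqref{atmost}.

Assume \eqref{iso}. Since $a_{31}=0$, the only $m\neq1$ with $a_{m1}\neq0$ is $m=2$. Hence $a_{41}=0$ and $w_4^2=w_1w_2$, so $w_4=-w_3$ and $a_{43}=a_{33}=a_{13}$. Now \eqref{J2} with $(j,k,l)=(1,4,3)$ gives $a_{13}(\sigma_{13}-1)=0$. As $w_1\neq w_4$, we get $a_{13}=a_{23}=a_{43}=0$, again contradicting \eqref{atmost}.

This proves the first claim. Together with \eqref{J2}, it shows that if $a_{jl}=0$ for some different $j,l\in I$, then $a_{kl}=0$ for all $k\in I\setminus\{l\}$. By \eqref{atmost} this forces $|I|=3$, which is (A).
\end{proof}

From now on $\{1,2,3\}\subseteq I$. The shape of the triangle $w_1w_2w_3$ is described by the map
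$$x=(x_1,x_2,x_3)=(\theta_{23},\theta_{31},\theta_{12}),\qquad x_1+x_2+x_3=0 .$$
We use the following functions of $x$:
\begin{gather*}
\sigma_j=\sin^2x_j,\quad t_j=\cot x_j,\quad P=\sin x_1\sin x_2\sin x_3,\quad\Sigma=\sigma_1+\sigma_2+\sigma_3,\\
\alpha_j=\Sigma-2\sigma_j,\quad\kappa_j=\kappa+2\sigma_j,\quad\Gamma=\kappa+\Sigma,\quad d_1=\sigma_3-\sigma_2,\quad N_3=\sigma_1^2+\sigma_2^2-\sigma_3(\sigma_1+\sigma_2).
\end{gather*}
The functions $d_2,d_3,N_1,N_2$ are defined by cyclic permutation. By Lemma \ref{lem:scalene}, $Pd_1d_2d_3\neq0$. The following elementary identities and their cyclic permutations will be used throughout:
\begin{equation}\label{ids}
\begin{gathered}
t_1=-\frac{\alpha_1}{2P},\qquad\alpha_1^2=4\sigma_2\sigma_3(1-\sigma_1),\qquad\sum_jd_j=\sum_j\sigma_jd_j=\sum_jt_jd_j=\sum_j\sigma_j\alpha_j^2d_j=0,\\
N_3=\sigma_1d_2-\sigma_2d_1=\alpha_2d_2-\alpha_3d_1=\alpha_3d_2-\alpha_1d_1,\qquad\sigma_3N_3=\sigma_2\alpha_2d_2-\sigma_1\alpha_1d_1 .
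\end{gathered}
\end{equation}
Equation \eqref{J2} becomes
\begin{equation}\label{ratio}
d_3a_{21}=-d_2a_{31},\qquad\text{whence}\qquad d_3\,e_1(x_1)=d_1a_{31},
\end{equation}
and cyclically. Finally, let
$$V=(\kappa_1d_1,\kappa_2d_2,\kappa_3d_3).$$
This is a vector field on the plane $x_1+x_2+x_3=0$, and it is non-zero where $d_1d_2d_3\neq0$.

\begin{lemma}\label{lem:rank1}
Suppose that $a_{31}a_{32}\neq0$. On an integral surface of $\operatorname{span}\{e_1,e_2\}$, the functions $\partial_1x_1$ and $\partial_2x_2$ do not vanish, and
\begin{equation}\label{ab}
\partial_2\log\Big|\frac{d_3}{d_1}\,\partial_1x_1\Big|=-\frac{N_3}{Pd_2}\,\partial_2x_2,\qquad
\partial_1\log\Big|\frac{d_3}{d_2}\,\partial_2x_2\Big|=\frac{N_3}{Pd_1}\,\partial_1x_1 .
\end{equation}
If $\partial_1x$ and $\partial_2x$ are everywhere multiples of $V$, then $\Gamma=0$ on this surface.
\end{lemma}

\begin{proof}
By \eqref{ratio}, $(d_3/d_1)\,\partial_1x_1=H_1a_{31}$ and $a_{12}=(d_1/d_2)\,e_2(x_2)$. So \eqref{C1} and \eqref{lame} give
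$$e_2\log|H_1a_{31}|=2t_2\,e_2(x_2)-2t_3a_{12}=\frac{2(t_2d_2-t_3d_1)}{d_2}\,e_2(x_2).$$
By \eqref{ids}, this is the first equation of \eqref{ab}. The second one is obtained in the same way.

Now let $\partial_jx=\xi_jV$ for $j=1,2$. Then $\xi_1\xi_2\kappa_1\kappa_2\neq0$ and $\partial_2\xi_1=\partial_1\xi_2$. By \eqref{ab},
$$\frac{\partial_2\xi_1}{\xi_1\xi_2}+V\log|\kappa_1d_3|=-\frac{\kappa_2N_3}{P},\qquad\frac{\partial_1\xi_2}{\xi_1\xi_2}+V\log|\kappa_2d_3|=\frac{\kappa_1N_3}{P}.$$
Hence $V\log|\kappa_2/\kappa_1|=(\kappa_1+\kappa_2)N_3/P$. On the other hand, $V\log|\kappa_j|=-2\sigma_j\alpha_jd_j/P$ by direct differentiation, so
$$V\log|\kappa_2/\kappa_1|=-2\sigma_3N_3/P .$$
Since $\kappa_1+\kappa_2+2\sigma_3=2\Gamma$, we conclude that $N_3\Gamma=0$.

Suppose that $N_3=0$ on a connected open part of the surface. Then $\kappa_2/\kappa_1$ is constant there, so $(\sigma_1,\sigma_2)$ stays on a straight line. Substituting $\sigma_3=(\sigma_1^2+\sigma_2^2)/(\sigma_1+\sigma_2)$ into $\alpha_3^2=4\sigma_1\sigma_2(1-\sigma_3)$ shows that it also stays on the irreducible cubic
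$$(\sigma_1+\sigma_2)(\sigma_1^2+\sigma_2^2)=\sigma_1^2+\sigma_1\sigma_2+\sigma_2^2 .$$
So $\sigma_1$ is constant, contradicting $\partial_1x_1\neq0$. Hence $\Gamma=0$.
\end{proof}

\subsection{Exclusion of case (A)}

For $j=1,2$ put
$$b_j=a_{3j},\qquad B_j=b_j^2,\qquad X_j=b_je_j,\qquad r_j=-d_j/d_3,$$
and let $T=t_1+t_2+t_3=-\Sigma/(2P)$. Then $r_1+r_2=1$, $r_1t_1+r_2t_2=t_3$, $a_{12}=r_1b_2$ and $a_{21}=r_2b_1$. Equation \eqref{G2} for the pairs $(1,3)$ and $(2,3)$ determines $b_1a_{11}$ and $b_2a_{22}$, and we obtain
\begin{equation}\label{Xx}
X_1x_1=-r_1B_1,\qquad X_1x_2=r_1B_2-\kappa_2,\qquad X_2x_1=\kappa_1-r_2B_1,\qquad X_2x_2=r_2B_2 .
\end{equation}
Equation \eqref{C2} for the same pairs, and equation \eqref{C1}, give
\begin{equation}\label{eb}
\begin{aligned}
e_1(b_1)&=t_2(B_1-\kappa)+Tr_1B_2,&\qquad e_2(b_2)&=-t_1(B_2-\kappa)-Tr_2B_1,\\
e_1(b_2)&=b_1b_2(t_3r_2-2t_1r_1),& e_2(b_1)&=b_1b_2(2t_2r_2-t_3r_1).
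\end{aligned}
\end{equation}
By \eqref{C2} for the pair $(1,2)$, \eqref{eb} and \eqref{ids},
\begin{align*}
(X_1+X_2)r_1&=t_3(r_2^2B_1+r_1^2B_2-\kappa)+r_2\,e_1(b_1)-r_1\,e_2(b_2)\\
&=\frac{-d_2N_2B_1+d_1N_1B_2+\kappa\alpha_3d_3^2}{Pd_3^2}.
\end{align*}
The left hand side can also be computed from \eqref{Xx} and
$$dr_1=\frac{\sigma_2N_2\,dx_1-\sigma_1N_1\,dx_2}{Pd_3^2}.$$
Comparing the two results, we find the algebraic constraint
\begin{equation}\label{E}
\alpha_1N_2B_1+\alpha_2N_1B_2=\sigma_2N_2\kappa_1+\sigma_1N_1\kappa_2-\kappa\alpha_3d_3^2 .
\end{equation}
We will also use the positive function
$$W=\frac{B_1}{\sigma_2}+\frac{B_2}{\sigma_1}+2 .$$

\emph{Step 1: $\Gamma$ cannot vanish identically on a submanifold to which $X_1$ is tangent.} Suppose that it does. Then $\kappa_j=-\alpha_j$ and $X_1\Sigma=0$. Since $P\,d\Sigma=\alpha_2d_2\,dx_1-\alpha_1d_1\,dx_2$, it follows from \eqref{Xx} that
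\begin{equation}\label{E2}
\alpha_2d_2B_1+\alpha_1d_1B_2=\alpha_1\alpha_2d_3 .
\end{equation}
By \eqref{ids}, the determinant of the linear system \eqref{E}, \eqref{E2} is
$$\alpha_1^2d_1N_2-\alpha_2^2d_2N_1=\sigma_3\sum_j\alpha_j^2d_j^2>0 .$$
Its unique solution is
$$B_1=-\frac{\sigma_2\alpha_1}{\sigma_3},\qquad B_2=-\frac{\sigma_1\alpha_2}{\sigma_3}.$$
Indeed, \eqref{E2} then follows from $\sum\sigma_jd_j=0$, and \eqref{E} from the identity $\sigma_1\alpha_2N_1-\sigma_2\alpha_1N_2=\sigma_3\Sigma\alpha_3d_3$. But $\alpha_1+\alpha_2=2\sigma_3$, so $W=0$, a contradiction.

\smallskip
\emph{Step 2: $b_1b_2\neq0$, and $x$ has rank two somewhere on each integral surface of $\operatorname{span}\{e_1,e_2\}$.} If $b_2=0$, then \eqref{Xx} gives $r_2B_1=\kappa_1$, and \eqref{eb} gives $0=\kappa t_1-T\kappa_1=\sigma_1\Gamma/P$. This contradicts Step 1. The case $b_1=0$ is analogous. Next, \eqref{Xx} shows that
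$$r_2X_1x-r_1X_2x=V/d_3 .$$
So if $x$ had rank at most one on an integral surface, then $\Gamma$ would vanish there by Lemma \ref{lem:rank1}, again contradicting Step 1.

\smallskip
\emph{Step 3: the final contradiction.} We work on a connected piece of an integral surface on which $x_1,x_2$ are coordinates. Put $G=B_1+B_2-\kappa$. From \eqref{Xx}, \eqref{eb} and $(t_1+t_3)/\sigma_2=(t_2+t_3)/\sigma_1=-1/P$, we find that both $Y=G$ and $Y=W$ satisfy
\begin{equation}\label{first}
X_1Y=2t_2B_1Y,\qquad X_2Y=-2t_1B_2Y .
\end{equation}
Hence $G=\mu W$ for some constant $\mu$. Together with \eqref{E}, this is a linear system for $B_1$ and $B_2$ whose coefficients are rational functions of
$$q=e^{2\ii x_1},\qquad\varepsilon=e^{-2\ii x_2}.$$
We have $\sigma_1=-(q-1)^2/(4q)$ and $t_1=\ii(q+1)/(q-1)$. As $\varepsilon\to0$,
$$\sigma_2\sim-\frac1{4\varepsilon},\qquad\frac{\sigma_3}{\sigma_2}\to q,\qquad r_1\to1-q,\qquad r_2\to q,\qquad t_2\to\ii .$$
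After dividing \eqref{E} by $\sigma_2^3$, the system is regular at $\varepsilon=0$, where it becomes
\begin{gather*}
B_1+(1-\mu/\sigma_1)B_2=\kappa+2\mu,\\
q(q^2-1)B_1+(q-1)(q^2+1)B_2=\kappa(q^2-1)+2\sigma_1(2q^2-q+1).
\end{gather*}
The determinant of this system tends to $-1$ as $q\to0$, so it is not identically zero. Therefore $B_1$, $B_2$ and $W$ are rational functions of $(q,\varepsilon)$ without a pole along $\varepsilon=0$. On this line,
\begin{equation}\label{Wq}
W=-\frac{(4\kappa+2)\,q(q^2-1)}{4\mu q^2(q+1)+(q-1)^3},\qquad B_1=\kappa_1+(\mu-\sigma_1)W,\qquad B_2=\sigma_1(W-2).
\end{equation}
By \eqref{Xx}, with $\partial/\partial x_1=2\ii q\,\partial_q$ and $\partial/\partial x_2=-2\ii\varepsilon\,\partial_\varepsilon$, the equations \eqref{first} for $W$ are identities between rational functions.

Suppose that $\kappa\neq-1/2$. On $\varepsilon=0$, the second equation of \eqref{first} reads
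$$(\kappa_1-qB_1)\,q\,\partial_q\log W=-\frac{q+1}{q-1}\,B_2 .$$
Let $q\to0$. By \eqref{Wq}, $W$ has a simple zero, $\sigma_1$ has a pole and $qB_1$ is bounded. So the left hand side is asymptotic to $2\sigma_1$ and the right hand side to $-2\sigma_1$, a contradiction.

Suppose that $\kappa=-1/2$. Then $W$, which is not identically zero, vanishes along $\varepsilon=0$ to some order $m\geq1$. Consequently
$$X_1\log W=-r_1B_1\,\frac{\partial\log W}{\partial x_1}+(r_1B_2-\kappa_2)\big(-2\ii m+O(\varepsilon)\big)$$
has a pole along $\varepsilon=0$, because $\kappa_2$ has one. Since $2t_2B_1$ has no such pole, this contradicts the first equation of \eqref{first}. Thus (A) is impossible.

\subsection{Exclusion of case (B)}

We work on an integral manifold $L$ of $\operatorname{span}\{e_j\,|\,j\in S\}$, with coordinates as in \eqref{lame}. All indices belong to $S$.

\smallskip
\emph{Step 1: normalization of the coordinates.} For $j\neq k$ put
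$$\lambda_{jk}=H_k/a_{jk},\qquad\rho_{jk}=\sigma_{jk}\lambda_{jk}.$$
By \eqref{C1} and \eqref{lame}, $\rho_{jk}$ depends only on $u_j$ and $u_k$. Hence so does $m_{jk}=-\rho_{jk}/\rho_{kj}$. Applying \eqref{ratio} to an arbitrary triple gives $a_{jk}a_{kl}a_{lj}=-a_{kj}a_{lk}a_{jl}$, that is, $m_{jk}m_{kl}m_{lj}=1$. It follows that $m_{jk}=m_j(u_j)/m_k(u_k)$ for suitable functions $m_j$. We reparametrize each $u_j$ so that $H_j$ is replaced by $m_jH_j$. Then
$$\lambda_{jk}=-\lambda_{kj}.$$
(This amounts to the classical Egorov symmetry of the rotation coefficients of the frame $\{v_j\}$.) Now \eqref{ratio} shows that
$$(\lambda_{23},\lambda_{31},\lambda_{12})=\Upsilon\,(d_1,d_2,d_3)$$
for a nowhere vanishing function $\Upsilon$. The same holds for every triple, so $\lambda_{jk}+\lambda_{kl}+\lambda_{lj}=0$.

Write $(\rho_1,\rho_2,\rho_3)=(\rho_{23},\rho_{31},\rho_{12})$. Then $\rho_j=\Upsilon\sigma_jd_j$, and by \eqref{ids},
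\begin{equation}\label{sums}
\rho_1+\rho_2+\rho_3=0,\qquad\frac{\rho_1}{\sigma_1}+\frac{\rho_2}{\sigma_2}+\frac{\rho_3}{\sigma_3}=0 .
\end{equation}
Hence $p_1:=\partial_1\rho_3=-\partial_1\rho_2$ depends only on $u_1$. We define $p_2(u_2)$ and $p_3(u_3)$ cyclically.

\smallskip
\emph{Step 2: the Gauss equation.} Let $\delta=\sum_{l\in S}\partial_l$. For $l\neq j,k$ we have $a_{jl}a_{kl}=-\partial_l\theta_{jk}/\lambda_{jk}$. Moreover, $a_{kj}(a_{jj}-a_{kj})=-\partial_j\theta_{jk}/\lambda_{jk}$, and likewise with $j$ and $k$ exchanged. So \eqref{G2} says that $\delta\theta_{jk}=-\kappa_{jk}\lambda_{jk}$, and in particular
\begin{equation}\label{deltax}
\delta x=-\Upsilon V .
\end{equation}
Apply $\delta$ to the second equation of \eqref{sums}, using $\delta\rho_1=p_2-p_3$ and its cyclic permutations. This gives $\sum p_j\sigma_jd_j=2P^2\Upsilon^2\sum t_j\kappa_jd_j^2$, or equivalently
\begin{equation}\label{Xi}
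\frac{p_1}{\rho_2\rho_3}+\frac{p_2}{\rho_3\rho_1}+\frac{p_3}{\rho_1\rho_2}=\Xi(x),\qquad\text{where}\quad\Xi=\frac{2\sum_jt_j\kappa_jd_j^2}{d_1d_2d_3}.
\end{equation}
Therefore
\begin{equation}\label{sep}
\rho_3\Xi=\frac{p_1-p_3}{\rho_2}+\frac{p_2-p_3}{\rho_1}=\delta\log\Big|\frac{\rho_1}{\rho_2}\Big|,\qquad\text{and so}\qquad\partial_1\partial_2(\rho_3\Xi)=0 .
\end{equation}
The cyclic permutations of \eqref{sep} hold as well.

\smallskip
\emph{Step 3: $x$ has rank two at some point of $L$.} Suppose not. Since $\partial_jx_j\neq0$ for $j=1,2,3$, the image of $x$ is locally a regular curve. By \eqref{deltax} it is tangent to $V$, so $\Gamma=0$ by Lemma \ref{lem:rank1}. Then $\kappa_j=-\alpha_j$ and
$$\Xi=\frac{\sum_j\alpha_j^2d_j^2}{Pd_1d_2d_3}\neq0 .$$
By \eqref{sep}, the function $\rho_1/\rho_2=\sigma_1d_1/(\sigma_2d_2)$ is a local parameter on the curve. In particular its derivatives along $\partial_1,\partial_2,\partial_3$ are non-zero, so $p_1p_2p_3\neq0$. We can write $\rho_3\Xi=\rho_1\Theta(\rho_2/\rho_1)$ for a function $\Theta$ of one variable, and $\partial_1\partial_2(\rho_3\Xi)=0$ gives $\Theta''=0$. So $\rho_3\Xi$ is a linear form in $\rho_1,\rho_2$ with constant coefficients. The same is true for $\rho_1\Xi$, and it follows that $\Xi$ is constant.

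On the other hand, $\Sigma=-\kappa$ is constant, and by \eqref{ids} the elementary symmetric functions of $\sigma_1,\sigma_2,\sigma_3$ are $\Sigma$, $z+\Sigma^2/4$ and $z$, where $z=P^2$. As $x$ is not constant, neither is $z$. In terms of $z$,
$$\sum_j\alpha_j^2d_j^2=z\,(8z+12\Sigma-6\Sigma^2),$$
and the discriminant $(d_1d_2d_3)^2$ is a polynomial in $z$ with leading term $-4z^3$. Thus $\Xi^2$ is a rational function of $z$ with limit $-16$ at infinity. Being constant, it equals $-16$. This is impossible, since $\Xi$ is real.

\smallskip
\emph{Step 4: passing to complex triangles.} Put $\varrho_{jk}=\sigma_jd_j/(\sigma_kd_k)=\rho_j/\rho_k$, which is a function of $x$. For every cyclic permutation $(j,k,l)$ of $(1,2,3)$ we have
\begin{align}
&\partial_j\partial_kx_j=\partial_jx_j\Big(\partial_k\log\frac{d_j}{d_l}-\frac{N_l}{Pd_k}\,\partial_kx_k\Big),\label{S1}\\
&\partial_j\partial_kx_k=\partial_kx_k\Big(\partial_j\log\frac{d_k}{d_l}+\frac{N_l}{Pd_j}\,\partial_jx_j\Big),\label{S2}\\
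&\partial_j\partial_k\log\varrho_{jk}=0,\label{S3}\\
&\partial_j\partial_k\Xi+\partial_j\Xi\;\partial_k\log\varrho_{lk}+\partial_k\Xi\;\partial_j\log\varrho_{lj}=0 .\label{S4}
\end{align}
The first two equations are \eqref{ab}. The third holds because $\partial_j\rho_j=\partial_k\rho_k=0$. The fourth follows from \eqref{sep} and $\partial_j\partial_k\rho_l=0$.

Equations \eqref{S1} and \eqref{S2} express $\partial_j\partial_kx$ bilinearly in $\partial_jx$ and $\partial_kx$. Substituting this into \eqref{S3} and \eqref{S4} gives six bilinear equations for the three non-zero vectors $\partial_1x,\partial_2x,\partial_3x$. Their coefficients are holomorphic on the connected complex surface
$$\mathcal X=\{x\in\C^3\ |\ x_1+x_2+x_3=0,\ Pd_1d_2d_3\neq0\}.$$
The points of $\mathcal X$ at which these equations have a solution in $(\C P^1)^3$ form an analytic subset, by the proper mapping theorem. By Step 3, this subset contains an open piece of the real plane. Hence it is all of $\mathcal X$.

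We now substitute $x=x^*+\varepsilon y$ and let $\varepsilon\to0$, for two choices of $x^*$. After rescaling, the equations converge to those in which $\sigma_j$, $d_j$ and $\Xi$ are replaced by their leading terms in $\varepsilon$; constant factors in these terms play no role. Since $(\C P^1)^3$ is compact, the limit equations also have a solution with three non-zero vectors. We show that they do not. In both cases we use coordinates $(\xi,\eta)$ on the $y$-plane and evaluate at $(\xi,\eta)=(1,0)$. Subscripts on $\xi$ and $\eta$ stand for the derivatives $\partial_j$, and we abbreviate
$$\tau_{jk}=\xi_j\eta_k+\xi_k\eta_j .$$

\smallskip
\emph{Step 5: the case $\kappa\neq-3/2$.} Take $x^*=(\pi/3,\pi/3,-2\pi/3)$, the equilateral triangle. Then $\sigma_j\to3/4$ and the terms with $N_l$ disappear in the limit. The leading term of $d_1$ is proportional to $y_3-y_2$, and cyclically. That of $\Xi$ is proportional to $(\kappa+\frac32)\sum d_j^2/(d_1d_2d_3)$. With $y=\xi\,(1+\eta,\,-1+\eta,\,-2\eta)$, we may therefore take
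$$\sigma_j=1,\qquad(d_1,d_2,d_3)=\xi\,(1-3\eta,\ 1+3\eta,\ -2),\qquad\Xi=\frac{1+3\eta^2}{\xi(1-9\eta^2)}.$$
For $(j,k)=(1,2)$, equation \eqref{S3} gives $\eta_{12}=0$, and \eqref{S1} and \eqref{S2} become
$$\xi_{12}+\tau_{12}=-3(\xi_1+\eta_1)\eta_2,\qquad-\xi_{12}+\tau_{12}=3(\eta_2-\xi_2)\eta_1 .$$
Adding them yields $\tau_{12}=0$. For $(j,k)=(2,3)$, equation \eqref{S3} gives $\eta_{23}=3\eta_2\eta_3$ and \eqref{S2} gives $\eta_{23}+\tau_{23}=3\eta_2\eta_3$. For $(j,k)=(3,1)$, equation \eqref{S3} gives $\eta_{31}=-3\eta_3\eta_1$ and \eqref{S1} gives $\eta_{31}+\tau_{31}=-3\eta_3\eta_1$. So
$$\tau_{12}=\tau_{23}=\tau_{31}=0 .$$
As the vectors $(\xi_j,\eta_j)$ are non-zero, either all $\xi_j$ vanish or all $\eta_j$ vanish. But \eqref{S4} for $(j,k)=(1,2)$ now reads
$$2\xi_1\xi_2+9\xi_1\eta_2+27\eta_1\eta_2=0,$$
which fails in both cases.

\smallskip
\emph{Step 6: the case $\kappa\neq0$.} Take $x^*=0$. The leading terms of $\sigma_1$, $t_1$ and $d_1$ are $y_1^2$, $1/y_1$ and $y_1(y_2-y_3)$, and cyclically. Since $\sum y_1(y_2-y_3)^2=-9y_1y_2y_3$, where the sum is cyclic, the leading term of $\Xi$ is
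$$\frac{-18\kappa}{(y_2-y_3)(y_3-y_1)(y_1-y_2)}.$$
Let $\zeta=e^{2\pi\ii/3}$ and $y_j=\xi\zeta^j(1+\zeta^j\eta)$. We may then take
$$\sigma_j=\xi^2\zeta^{2j}(1+\zeta^j\eta)^2,\qquad d_j=\xi^2\zeta^{2j}(1-\zeta^{2j}\eta^2),\qquad\Xi=\frac1{\xi^3(1-\eta^3)},$$
so that, for $\{j,k,l\}=\{1,2,3\}$,
$$\log\varrho_{jk}=\mathrm{const}+2(\zeta^j-\zeta^k)(\eta+\zeta^l\eta^2)+O(\eta^3).$$
At $\eta=0$ we have $N_l=0$ and $d(d_j/d_l)=0$. So \eqref{S1} and \eqref{S2} say that $\partial_j\partial_ky=0$, that is, $\xi_{jk}=0$ and $\eta_{jk}=-\tau_{jk}$. Now \eqref{S3} becomes
$$\tau_{jk}=2\zeta^l\eta_j\eta_k .$$
Hence either $\eta_j=0$ for all $j$, or $\xi_j=-2\zeta^j\eta_j\neq0$ for all $j$. The left hand side of \eqref{S4} for $(j,k)=(1,2)$ is
$$12\xi_1\xi_2-6(1-\zeta^2)\xi_1\eta_2-6(1-\zeta)\xi_2\eta_1 .$$
It equals $12\xi_1\xi_2\neq0$ in the first case and $12\eta_1\eta_2\neq0$ in the second.

Steps 5 and 6 together cover all values of $\kappa$. So (B) is impossible too, and Proposition \ref{prop:three} is proved. \qed

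\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\noindent\textbf{Proof of Theorem \ref{main}:}
By Proposition \ref{prop:three}, the open sets to which Proposition \ref{prop:cartan} or Proposition \ref{prop:two} applies have a dense union. The three resulting possibilities are distinguished by $c=2$, $c=1/8$ and $c>2$. Hence the same one occurs on an open dense subset of $M^n$. It remains to extend the conclusion to all of $M^n$.

If $c=2$, then by continuity $f$ is totally geodesic and all angles are equal everywhere. By \eqref{conn} their common value $\theta$ is locally constant, and by \eqref{dF} so is $\operatorname{Im}(e^{-\ii\theta}F)$. Thus $f$ is locally the Gauss map of a great hypersphere, or of any round hypersphere parallel to it.

If $c=1/8$, then $n=3$, and by continuity $w_1,w_2,w_3$ form an equilateral triangle at every point. So $M_0=M^3$, the angles are locally constant and $f$ is minimal. Then (ii) follows from \cite[Theorem 4.4]{LMVVW}, as quoted in the proof of Proposition \ref{prop:cartan}.

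Let $c>2$. By \eqref{Hdiv}, $n\|\vec H\|\geq(n+1)\sqrt\kappa$ on a dense set, and hence everywhere. So $e_1=-J\vec H/\|\vec H\|$ extends to a smooth unit vector field on $M^n$. Its divergence is locally bounded, so by \eqref{Hdiv} the function $\sigma_{12}$ is locally bounded away from zero. Therefore there are exactly two different angles at every point. Thus $M_0=M^n$, and Proposition \ref{prop:two} applies in a neighborhood of every point.

The converse is contained in \cite[Theorem 1.2]{LMVVW} for (i) and (ii), and in Example \ref{ex} for (iii). \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}:}
We show that case (iii) satisfies none of the four assumptions. This is clear for $c\leq2$. In case (iii), the vector field $e_1$ is globally defined. So is the function $s:M^n\to(0,\pi/\sqrt c)$, which is determined by $\operatorname{div}e_1=(n-1)\sqrt c\cot(\sqrt c\,s)$. Since $s$ is bounded and $e_1(s)=1$, the manifold $M^n$ is not complete.

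By \eqref{angles} and \eqref{Hdiv}, $\|\vec H\|$ is a bounded, positive, non-constant analytic function of $s\in(0,\pi/\sqrt c)$. So it is not constant on any interval. Finally, by \eqref{polar}, the equation $\operatorname{div}J\vec H=0$ would make $\|\vec H\|\sin^{n-1}(\sqrt c\,s)$ constant on an interval. This function of $s$ is analytic and positive, and it tends to $0$ as $s\to0$, so this is impossible. \qed

\begin{thebibliography}{99}

\bibitem{CU}
I. Castro and F. Urbano, \emph{Minimal Lagrangian surfaces in $\mathbb S^2\times\mathbb S^2$}, Comm. Anal. Geom. \textbf{15} (2007), 217--248.

\bibitem{CDVV}
B.-Y. Chen, F. Dillen, L. Verstraelen and L. Vrancken, \emph{Lagrangian isometric immersions of a real-space-form $M^n(c)$ into a complex-space-form $\tilde M^n(4c)$}, Math. Proc. Cambridge Philos. Soc. \textbf{124} (1998), 107--125.

\bibitem{DVW}
B. Dioos, L. Vrancken and X. Wang, \emph{Lagrangian submanifolds in the nearly K\"ahler $\mathbb S^3\times\mathbb S^3$}, arXiv:1604.05060.

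\bibitem{Ejiri}
N. Ejiri, \emph{Totally real minimal immersions of $n$-dimensional real space forms into $n$-dimensional complex space forms}, Proc. Amer. Math. Soc. \textbf{84} (1982), 243--246.

\bibitem{LMVVW}
H. Li, H. Ma, J. Van der Veken, L. Vrancken and X. Wang, \emph{Minimal Lagrangian submanifolds of the complex hyperquadric}, Sci. China Math. \textbf{63} (2020), 1441--1462; arXiv:1812.07888.

\bibitem{LMW}
H. Li, H. Ma and G. Wei, \emph{A class of minimal Lagrangian submanifolds in complex hyperquadrics}, Geom. Dedicata \textbf{158} (2012), 137--148.

\bibitem{LV}
M. Liefsoens and J. Van der Veken, \emph{Curvature and Lagrangian submanifolds of the homogeneous nearly K\"ahler $\C P^3$}, arXiv:2601.18504.

\bibitem{MaOhnita}
H. Ma and Y. Ohnita, \emph{On Lagrangian submanifolds in complex hyperquadrics and isoparametric hypersurfaces in spheres}, Math. Z. \textbf{261} (2009), 749--785.

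\bibitem{Palmer}
B. Palmer, \emph{Hamiltonian minimality and Hamiltonian stability of Gauss maps}, Differential Geom. Appl. \textbf{7} (1997), 51--58.

\bibitem{Reckziegel}
H. Reckziegel, \emph{Horizontal lifts of isometric immersions into the bundle space of a pseudo-Riemannian submersion}, Global differential geometry and global analysis 1984, Lecture Notes in Math., vol. 1156, Springer, Berlin, 1985, pp.~264--279.

\bibitem{VW1}
J. Van der Veken and A. Wijffels, \emph{Lagrangian submanifolds of the complex quadric as Gauss maps of hypersurfaces of spheres}, arXiv:1908.05468.

\bibitem{VW2}
J. Van der Veken and A. Wijffels, \emph{Lagrangian submanifolds of the complex hyperbolic quadric}, arXiv:2002.10314.

\end{thebibliography}

\end{document}
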